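\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,fullpage,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[$(p,q)$-Laplacian systems up to critical growth]{Liouville theorems and a priori bounds for cooperative $(p,q)$-Laplacian systems up to the critical Sobolev growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35J92, secondary 35B09, 35B45, 35B53, 35J47, 35J57}
\keywords{Liouville theorem, a priori bound, quasilinear elliptic system, weak Harnack inequality, Pohozaev inequality, fixed point index.}

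\begin{abstract}
We prove that cooperative gradient systems $-\Delta_pu=F_u$, $-\Delta_qv=F_v$ have no positive solution in $\R^n$ in the whole Sobolev-subcritical range, for all $1<p,q<n$. The potential need not be homogeneous, and the solution need not be symmetric or bounded. For non-variational Dirichlet problems with such a principal part we obtain a priori bounds, existence and multiplicity in every bounded $C^2$ domain. The range of exponents is optimal. Both results follow from a Harnack-type inequality for the energy. By a separate argument we prove a Liouville theorem, in a smaller range, for power systems that have no potential.
\end{abstract}

\maketitle

\section{Introduction}

We study positive solutions of the system
\begin{equation}\label{eq:sys}
\left\{\begin{array}{l}
-\Delta_pu=f(x,u,v),\\
-\Delta_qv=g(x,u,v),
\end{array}\right.
\end{equation}
where $1<p,q<n$, both in $\R^n$ and in bounded domains with zero boundary values. Our aim is to reach the critical Sobolev exponents $p^*=np/(n-p)$ and $q^*=nq/(n-q)$. A model case is
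\begin{equation}\label{eq:model}
-\Delta_pu=a(x)u^{r-1}v^{s},\qquad -\Delta_qv=b(x)u^{r}v^{s-1},\qquad \frac r{p^*}+\frac s{q^*}<1 ,
\end{equation}
which is a gradient system only when $a/b$ is constant.

The Dirichlet problem for gradient systems can be solved by critical point theory \cite{BdF}. For general systems, Infante, Maciejewski and Precup \cite{IMP} combined the weak Harnack inequality with the fixed point index to find and localize solutions. Their solutions lie in a rectangle on which $f$ and $g$ satisfy an upper bound. To reach the large solutions of a superlinear problem one needs a priori estimates. These were obtained for radial solutions in \cite{CFMT,CGGM}, by moving planes and blow-up in \cite{ACM}, and for $p=q$ in \cite{Zou}. The growth allowed by a blow-up argument is limited by the available Liouville theorems.

For one equation the optimal Liouville theorem is due to Gidas and Spruck \cite{GS} when $p=2$, and to Serrin and Zou \cite{SZ} for general $p$. Systems with $p=q=2$ were treated by moving spheres or planes in \cite{RZ,BM} and by integral estimates in \cite{BR,BG}. Pohozaev identities give the full subcritical range for semilinear gradient systems when $n\le4$, see \cite{QS}. A proof of the Lane--Emden conjecture was recently given in \cite{OAI}. Much less is known for quasilinear systems, where there is neither a Kelvin transform nor a Green representation. Bidaut-V\'eron and Giacomini \cite{BG} found the critical line in \eqref{eq:model}, with $a=b=1$, for radial solutions. Without symmetry, the results known to us either reduce the system to one equation or apply also to supersolutions, as in \cite{BP}. Results of the second kind necessarily stop at exponents of Serrin type.

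Here we obtain the full subcritical range for systems whose principal part has a cooperative potential $F$. Apart from a mild nondegeneracy condition, we assume only that
\[
\frac{uF_u}{p^*}+\frac{vF_v}{q^*}\le\kappa F\qquad\text{for some }\kappa<1 .
\]
The main tool is Theorem~\ref{thm:energy}, which bounds the energy on a ball by the infima of $u$ and $v$. To prove it we cut the superlevel sets by parallel lines and dilate each interval about its own midpoint. This deformation is Brock's continuous Steiner symmetrization \cite{Br} combined with a stretching of the line. The ideas of centring a virial multiplier at the midpoints of level intervals, and of discarding long intervals by averaging over directions, come from \cite{OAI}, where they are applied to the Newton kernel. We use instead the convexity of the $p$-Dirichlet integral and the cooperativity of $F$.

Our main results are the Liouville theorem (Theorem~\ref{thm:liouville}) and the a priori bound in arbitrary bounded $C^2$ domains (Theorem~\ref{thm:bound}). The latter gives existence and multiplicity (Theorem~\ref{thm:exist}). Theorem~\ref{thm:power} gives universal estimates for power systems. It includes the system $-\Delta_pu=v^\beta$, $-\Delta_qv=u^\alpha$ in a range which, for $p,q<4$, goes beyond the one for supersolutions; we do not determine the critical curve of that system. We close with the example \eqref{eq:model}, which shows that the main results are sharp.

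\section{Local energy estimates}

We write $p'=p/(p-1)$ and denote averages by $\fint$. Balls $B_R$ appearing in the same formula are concentric unless a centre is shown.

A function $F\in C([0,\infty)^2)\cap C^1((0,\infty)^2)$ with $F(0,0)=0$ is called \emph{admissible} if there are $\kappa\in(0,1)$ and $\Lambda>0$ such that, in $(0,\infty)^2$,
\begin{itemize}
\item[(F1)] $F_u>0$, $F_v>0$, and $F_u$ is nondecreasing in $v$;
\item[(F2)] $uF_u/p^*+vF_v/q^*\le\kappa F$;
\item[(F3)] $F(u,v)-F(0,v)\le\Lambda uF_u$ and $F(u,v)-F(u,0)\le\Lambda vF_v$.
\end{itemize}
Condition (F3) holds whenever $F$ is convex in each variable. A finite sum of terms $cu^rv^s$ with $c>0$, $r,s\ge0$ and $0<r/p^*+s/q^*<1$ is admissible, provided it depends on both variables. Integrating (F2) we get
\begin{equation}\label{eq:growth}
F(\lambda^{1/p^*}u,\lambda^{1/q^*}v)\le\lambda^\kappa F(u,v)\qquad(\lambda\ge1,\ u,v\ge0).
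\end{equation}
In particular $F(Ku,Kv)\le K^{p^*+q^*}F(u,v)$ for $K\ge1$. Also, each of $F(\cdot,0)$ and $F(0,\cdot)$ is either identically zero or positive on $(0,\infty)$.

In this section $F$ is admissible. We consider positive $C^1$ functions $u,v$ for which $f=-\Delta_pu$ and $g=-\Delta_qv$, taken in the weak sense, are locally bounded and satisfy
\begin{align}
&f\ge F_u(u,v),\qquad g\ge F_v(u,v),\label{eq:H1}\\
&\frac{uf}{p^*}+\frac{vg}{q^*}\le\kappa F(u,v)+W,\label{eq:H2}
\end{align}
where $W=W(x)\ge0$ is locally bounded. The constants $C,c>0$ depend only on $n,p,q,\kappa,\Lambda$ and on any parameter shown as a subscript.

We recall some properties of supersolutions, see \cite{Tr} and \cite[Chapter~3]{HKM}.

\begin{prop}\label{prop:super}
Let $w\in C^1(\overline{B_{2R}})$ be nonnegative and $p$-superharmonic, and let $k\ge0$. Then
\begin{gather}
\fint_{B_R}w^{p-1}\le C\big(\inf_{B_R}w\big)^{p-1},\label{eq:WH}\\
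\sup_{B_R}(k-w)_+\le C\fint_{B_{2R}}(k-w)_+,\qquad \fint_{B_R}|\nabla(k-w)_+|^p\le C(k/R)^p.\label{eq:cacc}
\end{gather}
If moreover $w>0$ and $\Delta_pw$ is bounded, then
\begin{equation}\label{eq:log}
\fint_{B_R}w^{1-p}(-\Delta_pw)\le CR^{-p}.
\end{equation}
\end{prop}

Inequality \eqref{eq:log} is obtained by testing with $\varphi^pw^{1-p}$, where $\varphi$ is a cut-off function.

\subsection{Dilation of level intervals}

Let $E\subset\R$ be a finite union of bounded open intervals. We define $E^\lambda$ by letting $\lambda$ increase from $1$. Each interval keeps its midpoint, and its length grows in proportion to $\lambda$. Whenever two intervals touch, they are joined into one, which continues by the same rule. This construction has the following properties.
\begin{itemize}
\item[(D1)] $E\subset E^\lambda$. Each component $J$ of $E^\lambda$ has length $\lambda|E\cap J|$, and its midpoint is the barycentre of $E\cap J$. In particular $|E^\lambda|=\lambda|E|$.
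\item[(D2)] The map $E\mapsto E^\lambda$ preserves inclusions and commutes with affine bijections of $\R$.
\end{itemize}
Indeed, both properties persist between collisions and at each collision.

Let $Q=(-1,1)^n$ and $\eta(x)=\prod_{i=1}^n(1-x_i^2)$, and write $x=(y,z)$ with $z=x_n$. For $y\in(-1,1)^{n-1}$ the polynomial $\eta(y,\cdot)$ is concave on $\R$. We call $w\in C^1(\overline Q)$ \emph{transversal} if $w_z\ne0$ a.e. For such a function we set
\[
E_{y,s}=\{z\in(-1,1):w(y,z)>s\}.
\]
The pair $(y,s)$ is \emph{regular} if $s\ne w(y,\pm1)$ and $s$ is not a critical value of $w(y,\cdot)$. In that case $E_{y,s}$ is a finite union of intervals with disjoint closures. The regular pairs form an open set, and by Sard's theorem in one variable, for every $y$ almost every $s$ is regular.

For a.e.\ $y$, the image of Lebesgue measure under $w(y,\cdot)$ is absolutely continuous. Hence for a.e.\ $x=(y,z)$ the pair $(y,w(x))$ is regular, and $z$ is an endpoint of exactly one component of $E_{y,w(x)}$. We denote the length of that component by $\ell_w(x)$.

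Finally, let $w^\lambda(y,z)$ be the supremum of those $s$ for which $z\in E^\lambda$ for some finite union of open intervals $E\subset E_{y,s}$. By (D2), for regular $(y,s)$,
\begin{equation}\label{eq:levels}
\{w^\lambda(y,\cdot)>s\}\subset E_{y,s}^\lambda\cap(-1,1)\subset\{w^\lambda(y,\cdot)\ge s\}.
\end{equation}

\begin{lem}\label{lem:dil}
Let $w$ be transversal, let $L=\max|\nabla w|$, and let $\lambda=1+t$ with $0<t\le1$.

\emph{(i)} We have $w\le w^\lambda\le w+2Lt$. The function $\eta(w^\lambda-w)$ is Lipschitz in $Q$ and vanishes on $\partial Q$. As $t\to0$,
\[
\frac{w^\lambda-w}{t}\to\zeta_w:=\tfrac12\ell_w|w_z|\quad\text{a.e.\ in }Q.
\]

\emph{(ii)} We have
\[
\limsup_{t\to0}\frac1t\int_Q\eta\big(|\nabla w^\lambda|^p-|\nabla w|^p\big)
\le\int_Q\eta\big(|\nabla w|^p-p|\nabla w|^{p-2}w_z^2\big)+C\int_Q\ell_w|\nabla w|^p .
\]
\end{lem}

\begin{proof}
(i) If $E\subset(-1,1)$, then $|E^\lambda\setminus E|\le2t$, so every point of $E^\lambda$ is within distance $2t$ of $E$. This gives the bounds on $w^\lambda$. By its definition, $w^\lambda$ is $L$-Lipschitz in $y$.

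Let $|z'-z|<1-|z|$ and $\vartheta=1-|z'-z|/(1-|z|)$. The map $\xi\mapsto z'+\vartheta(\xi-z)$ sends $(-1,1)$ into itself, sends $z$ to $z'$, and moves points by at most $3|z'-z|/(1-|z|)$. By (D2),
\[
w^\lambda(y,z')\ge w^\lambda(y,z)-3L|z'-z|/(1-|z|).
\]
So $w^\lambda$ is locally Lipschitz and $\eta|\nabla w^\lambda|$ is bounded, which proves the second assertion.

Now let $(y,w(x))$ be regular. For $s$ near $w(x)$ let $(a(s),b(s))$ be the relevant component of $E_{y,s}$, say with $z=b(w(x))$. For small $t$ there are no collisions at these levels, and $s=w^\lambda(x)$ solves $b(s)+\frac t2(b(s)-a(s))=z$. Since $b'=1/w_z$, the limit follows.

(ii) \emph{Step 1: the energy in terms of endpoints.} For $Z=(\xi,\tau)\in\R^{n-1}\times(-\infty,0)$ put
\[
G(Z)=(1+|\xi|^2)^{p/2}|\tau|^{1-p}.
\]
This function is convex, being a restriction of the perspective of $|\cdot|^p$, and $G(\vartheta Z)\le\vartheta G(Z)$ for $\vartheta\ge1$. Therefore
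\begin{equation}\label{eq:subadd}
G\Big(\sum\vartheta_iZ_i\Big)\le\sum\vartheta_iG(Z_i)\qquad\text{if }\vartheta_i\ge0\text{ and }\sum\vartheta_i\ge1 .
\end{equation}
Near a regular pair, each root $z$ of $w(y,z)=s$ is a $C^1$ function of $(y,s)$. Put $Z_z=\nabla_{y,s}z$ if $z$ is a right endpoint of $E_{y,s}$, and $Z_z=-\nabla_{y,s}z$ if it is a left endpoint. Then $G(Z_z)=|\nabla w|^p/|w_z|$, so for bounded measurable $\varphi$
\begin{equation}\label{eq:area}
\int_Q\varphi|\nabla w|^p=\iint\sum_{z:\,w(y,z)=s}\varphi(y,z)G(Z_z)\,ds\,dy .
\end{equation}

Let $J=(A,B)$ be a component of $E_{y,s}^\lambda$. Let $m$ and $\bar z$ be the measure and the barycentre of $E_{y,s}\cap J$, so that $A=\bar z-\lambda m/2$ and $B=\bar z+\lambda m/2$. We keep fixed the group of intervals that make up $E_{y,s}\cap J$. These formulas then define $A$ and $B$ locally as $C^1$ functions of $(y,s)$. Moving an endpoint $z$ outwards at unit speed changes $m$ at rate $1$ and $\bar z$ at rate $(z-\bar z)/m$. Hence
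\begin{equation}\label{eq:AB}
\nabla B=\sum_z\frac{z-A}{m}Z_z,\qquad-\nabla A=\sum_z\frac{B-z}{m}Z_z,
\end{equation}
where the sums run over the roots $z\in J\cap(-1,1)$. If $B<1$, the last right endpoint of $E_{y,s}\cap J$ is such a root, and its coefficient in the first sum is at least $1$. In particular $\partial_sB<0$. The same holds for $-A$ if $A>-1$.

Omitting $y$ from the arguments of $\eta$, we claim that
\begin{equation}\label{eq:area2}
\int_Q\eta|\nabla w^\lambda|^p\le\iint\sum_J\big[\eta(A)G(-\nabla A)+\eta(B)G(\nabla B)\big]\,ds\,dy ,
\end{equation}
where a term is present only if its endpoint lies in $(-1,1)$. For regular levels $s<s'$, \eqref{eq:levels} and (D1) give
\[
|\{s<w^\lambda(y,\cdot)<s'\}|\le\lambda\,|\{s<w(y,\cdot)\le s'\}| .
\]
So, for a.e.\ $y$, the image of Lebesgue measure under $w^\lambda(y,\cdot)$ is absolutely continuous. It follows that $w^\lambda_z\ne0$ a.e. It also follows that, for a.e.\ $(y,z)$, the level $s=w^\lambda(y,z)$ is regular and is not one of the countably many local extreme values of $w^\lambda(y,\cdot)$. By \eqref{eq:levels}, $z$ is then an endpoint $A$ or $B$.

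Thus, almost everywhere, $w^\lambda$ agrees with one of the countably many $C^1$ functions $s(y,z)$ defined locally by $z=A(y,s)$ or $z=B(y,s)$. Two locally Lipschitz functions have the same gradient a.e.\ on the set where they agree. The area formula on each line now gives \eqref{eq:area2}.

\emph{Step 2: a bound uniform in $t$.} Let $D_t(y,s)$ be the integrand in \eqref{eq:area2} minus $\sum_z\eta(z)G(Z_z)$, the last sum being over all roots. By the concavity of $\eta(y,\cdot)$,
\begin{equation}\label{eq:conc}
\frac{B-z}{m}\eta(A)+\frac{z-A}{m}\eta(B)\le\lambda\eta(z).
\end{equation}
The endpoints $A,B$ lie in $[-1-2t,1+2t]$, where $\eta\ge-8t$. So dropping from \eqref{eq:conc} the endpoints outside $(-1,1)$ costs at most $Ct$. From \eqref{eq:subadd}, \eqref{eq:AB} and \eqref{eq:conc} we get $D_t\le Ct\sum_zG(Z_z)$. The last sum is integrable by \eqref{eq:area}. By Fatou's lemma, it remains to estimate $\limsup D_t/t$ at a fixed regular pair.

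\emph{Step 3: the limit.} For small $t$ there are no collisions. Consider a component $(a,b)$ of $E_{y,s}$ with $-1<a<b<1$. The coefficients in each sum of \eqref{eq:AB} add up to $\lambda$. By the convexity of $G$ and \eqref{eq:conc}, this component contributes to $D_t$ at most
\[
\sum_{z=a,b}\eta(z)\big[G(\lambda Z_z)-G(Z_z)\big]
=t\sum_{z=a,b}\eta(z)G(Z_z)\Big(1-p\frac{w_z^2}{|\nabla w|^2}\Big)+o(t).
\]
A component $(-1,b)$ of length $\ell<2$ contributes
\[
\eta(b+t\ell/2)\,G\big((1+t/2)Z_b\big)-\eta(b)G(Z_b)\le Ct\ell\,G(Z_b),
\]
because $\eta(b)\le2\ell$. For the same reason, the term $t\eta(b)G(Z_b)(1-pw_z^2/|\nabla w|^2)$ can be added on the right after increasing $C$. Components $(a,1)$ are treated in the same way, and $(-1,1)$ contributes nothing. We conclude by \eqref{eq:area}.
\end{proof}

\subsection{A Pohozaev inequality}

By (F1), there is a positive Borel measure $\mu$ on $[0,\infty)^2$ with
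\[
\mu([0,s]\times[0,\sigma])=F(s,\sigma).
\]
If $N\subset(0,\infty)$ is a Lebesgue null set and $\sigma>0$, then $\mu(N\times[0,\sigma])=\int_NF_u(s,\sigma)\,ds=0$. The same is true in the second variable.

For $x=(y,z)\in Q$, let $\ell_{s,\sigma}(x)$ be the length of the component containing $z$ of
\[
D_{y,s,\sigma}=\{z'\in(-1,1):u(y,z')>s,\ v(y,z')>\sigma\}.
\]
We put $\ell_{s,\sigma}(x)=0$ if $z\notin D_{y,s,\sigma}$.

\begin{prop}\label{prop:poh}
Let $u,v\in C^1(\overline Q)$ be positive and transversal, and let \eqref{eq:H1} hold with $f,g$ bounded. Then
\begin{equation}\label{eq:poh}
\begin{split}
\int_Q\eta F(u,v)\le{}&\int_Q\eta\Big(\frac{|\nabla u|^p}{p}-|\nabla u|^{p-2}u_z^2+\frac{|\nabla v|^q}{q}-|\nabla v|^{q-2}v_z^2\Big)\\
&+C\int_Q\Big(\ell_u|\nabla u|^p+\ell_v|\nabla v|^q+\int\ell_{s,\sigma}\,d\mu(s,\sigma)\Big).
\end{split}
\end{equation}
\end{prop}

\begin{proof}
We test the equation for $u$ with $\eta(u^\lambda-u)\ge0$. By \eqref{eq:H1} and the convexity of $|\cdot|^p$,
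\[
\int_Q\eta F_u\,(u^\lambda-u)\le\frac1p\int_Q\eta\big(|\nabla u^\lambda|^p-|\nabla u|^p\big)+C\int_Q(u^\lambda-u)|\nabla u|^{p-1}.
\]
We divide by $t$, apply Lemma~\ref{lem:dil}, and add the corresponding inequality for $v$. This shows that the right side of \eqref{eq:poh}, without its last term, is an upper bound for
\[
P:=\int_Q\eta(F_u\zeta_u+F_v\zeta_v)=\lim_{t\to0}\frac1t\int_Q\eta\big(F(u^\lambda,v^\lambda)-F(u,v)\big).
\]

Fix $y$. For $\mu$-a.e.\ $(s,\sigma)$, the level $s$ is regular for $u$ and the level $\sigma$ is regular for $v$; note that the level $0$ is always regular. Then $D=D_{y,s,\sigma}$ is a finite union of intervals with disjoint closures. By definition, $u^\lambda\ge s$ and $v^\lambda\ge\sigma$ on $D^\lambda\cap(-1,1)$. Since $F(u,v)=\mu([0,u)\times[0,v))$, we obtain
\[
\int_{-1}^1\eta\big(F(u^\lambda,v^\lambda)-F(u,v)\big)\,dz\ge\int\!\!\int_{D^\lambda\setminus D}\eta_+\,dz\,d\mu .
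\]
The inner integral on the right, divided by $t$, tends to
\[
\sum_{(a,b)}(b-a)\frac{\eta(a)+\eta(b)}2\ge\int_D(\eta-2\ell_{s,\sigma})\,dz,
\]
where the sum runs over the components of $D$. By Fatou's lemma,
\[
P\ge\int_Q\eta F(u,v)-2\int_Q\int\ell_{s,\sigma}\,d\mu ,
\]
and \eqref{eq:poh} follows.
\end{proof}

\subsection{A Harnack-type inequality for the energy}

We set
\[
e=|\nabla u|^p+|\nabla v|^q+F(u,v),\qquad m_u(R)=\inf_{B_R}u,\qquad\omega_u(R)=m_u(R)-m_u(8R),
\]
define $m_v,\omega_v$ in the same way, and put $\Phi(R)=F(m_u(R),m_v(R))$.

\begin{thm}\label{thm:energy}
If \eqref{eq:H1} and \eqref{eq:H2} hold on $\overline{B_{8R}}$, then
\[
\fint_{B_R}e\le C\,T(B_R),\qquad T(B_R):=\Big(\frac{\omega_u(R)}R\Big)^p+\Big(\frac{\omega_v(R)}R\Big)^q+\Phi(R)+\fint_{B_{8R}}W .
\]
\end{thm}

\begin{proof}
The hypotheses and the conclusion are preserved if $u,v,W,F$ are replaced by $u(\rho x)/\rho$, $v(\rho x)/\rho$, $W(\rho x)$, $F(\rho\,\cdot,\rho\,\cdot)$. So we may normalize $R$.

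\emph{Step 1.} We prove that, for $0<\eps<1/2$,
\begin{equation}\label{eq:step1}
\fint_{B_R}e\le C\eps\fint_{B_{2R}}e+C_\eps T(B_R).
\end{equation}
Take $2R=\sqrt n$, so that every rotation of $Q$ lies in $B_{2R}$. We write $\mathrm{Err}$ for any quantity of the same form as the right side of \eqref{eq:step1}. Put
\[
k_u=m_u(8R)+K\omega_u(R),\qquad k_v=m_v(8R)+K\omega_v(R).
\]
We apply \eqref{eq:WH} to $u-m_u(8R)$ and $v-m_v(8R)$. This gives $K=K_\eps\ge1$ such that each of the sets $\{u>k_u\}$ and $\{v>k_v\}$ fills at most a fraction $\eps^n$ of $B_{2R}$. Since $k_u\le Km_u(R)$ and $k_v\le Km_v(R)$, \eqref{eq:growth} and \eqref{eq:cacc} give
\begin{equation}\label{eq:low}
\int_{B_{2R}\cap\{u\le k_u\}}|\nabla u|^p+\int_{B_{2R}\cap\{v\le k_v\}}|\nabla v|^q+F(k_u,k_v)\le C_\eps T(B_R).
\end{equation}

Since $f\in L^2_{\rm loc}$, the field $|\nabla u|^{p-2}\nabla u$ belongs to $W^{1,2}_{\rm loc}$ by \cite{CM}. Its divergence $-f$ therefore vanishes a.e.\ on $\{\nabla u=0\}$. As $f>0$, this set is null, and the same holds for $v$. By Fubini's theorem, for almost every rotation of the coordinates, $u$ and $v$ are transversal in all $n$ coordinate directions.

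We average \eqref{eq:poh} over these $n$ directions and then over all rotations. Let $\bar\eta$ be the average of the rotations of $\eta\mathbf 1_Q$. It is Lipschitz, vanishes outside $B_{2R}$ and is positive on $\overline{B_R}$. Since $1/p-1/n=1/p^*$, the first line of \eqref{eq:poh} produces the terms $|\nabla u|^p/p^*$ and $|\nabla v|^q/q^*$.

To estimate the second line, let $S\subset B_{2R}$ be open. For a point $x$ and a unit vector $\xi$, let $\rho(x,\xi)$ be the largest $h\ge0$ such that $x+(0,h)\xi\subset S$. Polar coordinates and H\"older's inequality give
\[
\fint_{|\xi|=1}\rho(x,\xi)\le\big(|S|/|B_1|\big)^{1/n}.
\]
Take $S=B_{2R}\cap\{u>u(x)\}$. The length $\ell_u(x)$ in the direction $\xi$ is at most $\rho(x,\xi)+\rho(x,-\xi)$. So its average is at most $C\eps$ if $u(x)>k_u$. The same bound holds for $\ell_v(x)$ if $v(x)>k_v$, and for $\ell_{s,\sigma}(x)$ if $s>k_u$ or $\sigma>k_v$. Recall also that $\ell_{s,\sigma}(x)$ vanishes outside a set of $\mu$-measure $F(u(x),v(x))$. In the remaining cases we bound the lengths by $2$ and use \eqref{eq:low}. We arrive at
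\begin{equation}\label{eq:avg}
\int\bar\eta F(u,v)\le\int\bar\eta\Big(\frac{|\nabla u|^p}{p^*}+\frac{|\nabla v|^q}{q^*}\Big)+\mathrm{Err}.
\end{equation}

Next we test the equation for $u$ with $\bar\eta\,(u-m_u(8R))$:
\[
\int\bar\eta|\nabla u|^p\le\int\bar\eta\,uf+C\int_{B_{2R}}\big(K\omega_u(R)+(u-k_u)_+\big)|\nabla u|^{p-1}.
\]
On $B_{2R}$, the H\"older and Sobolev--Poincar\'e inequalities give
\[
\|(u-k_u)_+\|_{p}\le C\eps\|(u-k_u)_+\|_{p^*}\le C\eps\|\nabla u\|_p .
\]
By Young's inequality, the last integral is thus at most $\mathrm{Err}$. Doing the same for $v$ and using \eqref{eq:H2}, we get
\[
\int\bar\eta\Big(\frac{|\nabla u|^p}{p^*}+\frac{|\nabla v|^q}{q^*}\Big)\le\kappa\int\bar\eta F(u,v)+\mathrm{Err}.
\]
Since $\kappa<1$, this inequality and \eqref{eq:avg} give \eqref{eq:step1}.

\emph{Step 2.} Take $R=1$. Let $\mathcal B$ be the family of balls $B_\rho(x)$ with $B_{4\rho}(x)\subset B_4$. Each of them is covered by at most $C$ balls $B'=B_{\rho/4}(x')$ with $x'\in B_\rho(x)$. For these, $B_{2\rho}(x')\subset B_4$, that is, $B_{\rho/2}(x')\in\mathcal B$. By \eqref{eq:WH} on $B_4$,
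\[
\inf_{B'}u-m_u(8)\le C\rho^{-n/(p-1)}\omega_u(1),
\]
and similarly for $v$. With \eqref{eq:growth}, this gives $T(B')\le C\rho^{-N}T(B_1)$ for some $N=N(n,p,q)>0$.

The number $M=\sup_{\mathcal B}\rho^N\fint_{B_\rho(x)}e$ is finite. Applying \eqref{eq:step1} to the balls $B'$, we get $M\le C\eps M+C_\eps T(B_1)$. We choose $\eps$ with $C\eps\le1/2$ and note that $B_1\in\mathcal B$.
\end{proof}

It follows that the potential energy cannot concentrate.

\begin{cor}\label{cor:noconc}
If \eqref{eq:H1} and \eqref{eq:H2} hold on $\overline{B_{16R}}$, then for every $\delta>0$
\[
\fint_{B_R}F(u,v)\le\delta\Big[\fint_{B_{16R}}e+\Big(\fint_{B_{16R}}W^{n'}\Big)^{1/n'}\Big]+C_\delta\Phi(R).
\]
\end{cor}

\begin{proof}
The function $(m_u(R)-u)_+$ vanishes on $B_R$. By \eqref{eq:cacc} and Poincar\'e's inequality, $\omega_u(R)\le CR\fint_{B_{16R}}|\nabla u|$. Also $\Phi(R)\le\inf_{B_R}e$. With $\vartheta=1/\min\{p,q\}<1$, Theorem~\ref{thm:energy} therefore gives
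\[
\fint_{B_R}e\le C\Big(\fint_{B_{16R}}e^{\vartheta}\Big)^{1/\vartheta}+C\fint_{B_{16R}}W .
\]
The same inequality holds for every ball whose $16$-fold enlargement lies in $B_{16R}$. By Gehring's lemma \cite[Chapter~6]{Gi}, there is $l=l(n,p,q,\kappa,\Lambda)\in(1,n']$ such that $(\fint_{B_R}e^l)^{1/l}$ is at most $C$ times the square bracket in the statement.

On the set where $u\le Km_u(R)$ and $v\le Km_v(R)$ we have $F(u,v)\le C_K\Phi(R)$. By \eqref{eq:WH}, the rest of $B_R$ has arbitrarily small relative measure when $K$ is large. There we use H\"older's inequality.
\end{proof}

It remains to estimate $\Phi$. This requires only \eqref{eq:H1}.

\begin{lem}\label{lem:Phi}
If \eqref{eq:H1} holds on $\overline{B_{2R}}$, then $\Phi=\Phi(R)$ satisfies
\begin{equation}\label{eq:Phi1}
\Phi\le C\big[(m_u(R)/R)^p+(m_v(R)/R)^q\big].
\end{equation}
Moreover, there is $(i,j)\in\{(1,0),(0,1),(1,1)\}$ such that
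\begin{equation}\label{eq:Phi2}
F(i,j)>0\qquad\text{and}\qquad F\big(i\,cR\Phi^{1/p},\,j\,cR\Phi^{1/q}\big)\le\Phi .
\end{equation}
\end{lem}

\begin{proof}
Write $m_u=m_u(R)$ and $m_v=m_v(R)$. By \eqref{eq:WH}, $u\le Cm_u$ on at least half of $B_R$. By \eqref{eq:log} and \eqref{eq:H1}, this set contains a point at which $uF_u\le C(m_u/R)^p$. At that point (F1) and (F3) give
\[
F(m_u,0)\le\Phi-F(0,m_v)\le F(u,v)-F(0,v)\le C(m_u/R)^p .
\]
In the same way, $F(0,m_v)\le\Phi-F(m_u,0)\le C(m_v/R)^q$. These inequalities imply \eqref{eq:Phi1}.

If $F(m_u,0)\ge\Phi/2$, then $F(1,0)>0$ and $m_u\ge cR\Phi^{1/p}$, so we take $(i,j)=(1,0)$. The case $F(0,m_v)\ge\Phi/2$ is symmetric. Otherwise both $m_u\ge cR\Phi^{1/p}$ and $m_v\ge cR\Phi^{1/q}$, and we take $(i,j)=(1,1)$.
\end{proof}

\section{Consequences for $(p,q)$-Laplacian systems}

\subsection{A priori bounds and existence}

Let $\Omega\subset\R^n$ be a bounded domain of class $C^2$. We consider
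\begin{equation}\label{eq:dir}
\left\{\begin{array}{ll}
-\Delta_pu=f:=a(x)F_u(u,v)+h_1(x,u,v)&\text{in }\Omega,\\
-\Delta_qv=g:=b(x)F_v(u,v)+h_2(x,u,v)&\text{in }\Omega,\\
u=v=0&\text{on }\partial\Omega ,
\end{array}\right.
\end{equation}
under the following assumptions.
\begin{itemize}
\item[(A1)] $F\in C^1([0,\infty)^2)$ is admissible, and $uF_u/p+vF_v/q\ge\theta F$ for some $\theta>1$.
\item[(A2)] $a,b\in C^1(\overline\Omega)$ are positive.
\item[(A3)] $h_1,h_2\ge0$ are continuous on $\overline\Omega\times[0,\infty)^2$, and for every $\delta>0$ there is $M_\delta$ with
\[
h_1^{p'}+h_2^{q'}\le\delta(u^p+v^q)+M_\delta\big(1+F(u,v)\big).
\]
\end{itemize}
The superlinearity condition in (A1) gives
\begin{equation}\label{eq:AR}
F(\lambda^{1/p}u,\lambda^{1/q}v)\ge\lambda^\theta F(u,v)\qquad(\lambda\ge1,\ u,v\ge0).
\end{equation}
By a solution we mean a bounded weak solution with $u,v\ge0$. Both components then belong to $C^1(\overline\Omega)$ by \cite{Li}, and each is either positive in $\Omega$ or identically zero.

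We shall use the Pucci--Serrin identity for $C^1$ solutions \cite{DMS}. Let $w\in C^1(\overline\Omega)$ vanish on $\partial\Omega$, with $\Delta_pw\in C(\overline\Omega)$. Let $Y\in C^1(\overline\Omega;\R^n)$, and let $\nu$ be the outer normal. Then
\begin{equation}\label{eq:PS}
\frac1{p'}\int_{\partial\Omega}|\nabla w|^p\,Y\cdot\nu=\int_\Omega\Big(|\nabla w|^{p-2}DY\nabla w\cdot\nabla w-\frac{|\nabla w|^p}p\operatorname{div}Y+(Y\cdot\nabla w)\Delta_pw\Big).
\end{equation}

\begin{thm}\label{thm:bound}
Under \emph{(A1)--(A3)}, every solution of \eqref{eq:dir} satisfies $\|u\|_\infty+\|v\|_\infty\le C$. The constant depends only on $p,q,\Omega,F,a,b$ and the numbers $M_\delta$.
\end{thm}

\begin{proof}
As in \cite{dFLN}, we first bound the energy $\mathcal E=\int_\Omega e$. Constants may now depend on the data listed in the statement. By (A3) and Young's inequality, for every $\delta>0$,
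\begin{equation}\label{eq:young}
\begin{split}
uh_1+vh_2&\le\delta(u^p+v^q)+C_\delta(1+F),\\
uh_1+vh_2&\le\delta F+C_\delta(1+u^p+v^q).
\end{split}
\end{equation}
We test the equations with $u$ and $v$. Using (F2), the first line of \eqref{eq:young} and Poincar\'e's inequality, we get
\begin{equation}\label{eq:nehari}
\mathcal E\le C_1\Big(1+\int_\Omega F(u,v)\Big).
\end{equation}

Suppose that one component vanishes, say $v\equiv0$. If $F(\cdot,0)\equiv0$, then \eqref{eq:nehari} bounds $\mathcal E$. Otherwise $(u,u)$ solves a system satisfying (A1)--(A3), with exponents $(p,p)$ and potential $F(u,0)+F(v,0)$. So it suffices to bound $\mathcal E$ when $u,v>0$.

\emph{Step 1: freezing the coefficients.} Let $\overline{B_{16R}}\subset\Omega$, and let $a_0,b_0$ be the minima of $a,b$ on this ball. Put
\begin{equation}\label{eq:freeze}
\tilde u=a_0^{-1/p}u,\qquad\tilde v=b_0^{-1/q}v,\qquad\tilde F(s,\sigma)=F(a_0^{1/p}s,b_0^{1/q}\sigma).
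\end{equation}
Then $\tilde F$ is admissible with the same constants, and $(\tilde u,\tilde v)$ satisfies \eqref{eq:H1} for $\tilde F$. Moreover $-\tilde u\Delta_p\tilde u=uf/a_0$ and $-\tilde v\Delta_q\tilde v=vg/b_0$. Let $R\le R_0$, with $R_0$ small. By the second line of \eqref{eq:young}, condition \eqref{eq:H2} holds with $(1+\kappa)/2$ in place of $\kappa$ and
\[
W=C(1+u^p+v^q),\qquad\|W\|_{L^{n'}(\Omega)}\le C(1+\mathcal E).
\]
The last bound is Sobolev's inequality. Hence Theorem~\ref{thm:energy}, Corollary~\ref{cor:noconc} and Lemma~\ref{lem:Phi} apply to $(u,v)$ on such balls. By \eqref{eq:Phi2} and \eqref{eq:AR}, either $\Phi\le C_R$ or $c_R\Phi^\theta\le\Phi$. In both cases
\begin{equation}\label{eq:Phibdd}
\Phi(R)\le C_R ,
\end{equation}
and this constant does not depend on $h_1,h_2$.

\emph{Step 2: the boundary layer.} Choose $X\in C^1(\overline\Omega;\R^n)$ with $X=\nu$ on $\partial\Omega$. We apply \eqref{eq:PS} to $u$ with $Y=X/a$ and to $v$ with $Y=X/b$, and add. The terms containing $F$ give
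\[
-\int_\Omega X\cdot\nabla\big(F(u,v)\big)=\int_\Omega F(u,v)\operatorname{div}X .
\]
By (A3), $\int_\Omega(h_1|\nabla u|+h_2|\nabla v|)\le C(1+\mathcal E)$. Since $F(u,v)=0$ on $\partial\Omega$, we obtain
\begin{equation}\label{eq:flux}
\int_{\partial\Omega}e\le C(1+\mathcal E).
\end{equation}

Let $d(x)=\dist(x,\partial\Omega)$ be small, let $\pi(x)$ be the nearest boundary point, and put $R=d(x)/20$. Comparison with a radial $p$-harmonic function in $B_{20R}(x)\setminus B_R(x)$ gives $\inf_{B_R(x)}u\le CR|\nabla u(\pi(x))|$. The same holds for $v$. By Theorem~\ref{thm:energy} and \eqref{eq:Phi1},
\[
\fint_{B_R(x)}e\le Ce(\pi(x))+C\fint_{B_{8R}(x)}W .
\]
We integrate over $\{d<2\delta\}$ and use Fubini's theorem and \eqref{eq:flux}. For small $\delta$ this gives
\begin{equation}\label{eq:layer}
\int_{\{d<\delta\}}e\le C\delta\int_{\partial\Omega}e+C\int_{\{d<3\delta\}}W\le C\delta^{1/n}(1+\mathcal E).
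\end{equation}

\emph{Step 3: the interior.} Fix $\delta\le R_0$ so that the right side of \eqref{eq:layer} is at most $(1+\mathcal E)/(4C_1)$. Cover $\{d\ge\delta\}$ by finitely many balls of radius $\delta/20$ centred in this set. On each of them we use Corollary~\ref{cor:noconc}, with a sufficiently small parameter, and \eqref{eq:Phibdd}. This gives
\[
\int_{\{d\ge\delta\}}F(u,v)\le\frac{1+\mathcal E}{4C_1}+C .
\]
Now \eqref{eq:nehari} shows that $\mathcal E\le C$.

\emph{Step 4: the uniform bound.} For any solution, $Z=1+u^{p^*}+v^{q^*}$ is now bounded in $L^1(\Omega)$. By \eqref{eq:growth}, $F(u,v)\le F(1,1)Z^\kappa$. Hence $uf+vg\le CZ^{\kappa_1}$, where $\kappa_1=\max\{\kappa,p/p^*,q/q^*\}<1$.

For $t>0$, test the equations with $u^{1+tp^*}$ and $v^{1+tq^*}$ and use Sobolev's inequality. This shows that a bound on $\int Z^{t+\kappa_1}$ gives a bound on $\int Z^{t+1}$. By iteration, $Z$ is bounded in every $L^l$ with $l<\infty$. Since $f\le CZ$ on $\{u>1\}$, Stampacchia's truncation argument, with the test functions $(u-k)_+$ for $k\ge1$, bounds $\|u\|_\infty$. The same applies to $v$.
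\end{proof}

Let $S_p$ be the solution operator of the Dirichlet problem for $-\Delta_p$ in $\Omega$. As in \cite{IMP}, put $A_p=\|S_p(1)\|_\infty^{1-p}$.

\begin{thm}\label{thm:exist}
Assume \emph{(A1)--(A3)}, and suppose that there are $\rho_1,\rho_2>0$ with
\begin{equation}\label{eq:rect}
f<A_p\rho_1^{p-1},\qquad g<A_q\rho_2^{q-1}\qquad\text{on }\overline\Omega\times[0,\rho_1]\times[0,\rho_2].
\end{equation}
Then \eqref{eq:dir} has a solution, possibly zero, with $\|u\|_\infty<\rho_1$ and $\|v\|_\infty<\rho_2$. It has a second solution with $\|u\|_\infty>\rho_1$ or $\|v\|_\infty>\rho_2$.
\end{thm}

\begin{proof}
On the cone of nonnegative pairs in $C(\overline\Omega)^2$, consider the completely continuous family
\[
N_\tau(u,v)=\big(S_p(f(\cdot,u,v)+\tau),\,S_q(g(\cdot,u,v)+\tau)\big),\qquad\tau\ge0 .
\]
A fixed point satisfies $u\ge\tau^{1/(p-1)}S_p(1)$ and $v\ge\tau^{1/(q-1)}S_q(1)$. By \eqref{eq:AR}, this contradicts \eqref{eq:Phibdd} on a fixed ball when $\tau=\tau_0$ is large. By Theorem~\ref{thm:bound}, the fixed points with $0\le\tau\le\tau_0$ form a bounded set. So $N_0$ has fixed point index $0$ on all large balls of the cone.

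Let $U$ be the part of the cone where $\|u\|_\infty<\rho_1$ and $\|v\|_\infty<\rho_2$. It is convex, and $N_0(\overline U)\subset U$ by \eqref{eq:rect}. So the index on $U$ is $1$, and the index on a large ball minus $\overline U$ is $-1$. Each of these sets contains a fixed point.
\end{proof}

\subsection{Non-existence in the whole space}

The following theorem needs neither superlinearity nor any assumption on the behaviour of the solution at infinity.

\begin{thm}\label{thm:liouville}
Let $1<p,q<n$ and let $F$ be admissible. Then the system
\[
-\Delta_pu=F_u(u,v),\qquad-\Delta_qv=F_v(u,v)
\]
has no positive $C^1$ weak solution in $\R^n$. More generally, the same is true of \eqref{eq:sys} whenever $f\ge F_u$, $g\ge F_v$ and $uf/p^*+vg/q^*\le\kappa F$ for some $\kappa<1$.
\end{thm}

\begin{proof}
Suppose that $(u,v)$ is a solution. Then \eqref{eq:H1} and \eqref{eq:H2} hold with $W=0$. Put $I(R)=\fint_{B_R}e$, with balls centred at the origin. We have $m_u(R)\le u(0)$ and $m_v(R)\le v(0)$. By Theorem~\ref{thm:energy} and \eqref{eq:Phi1}, there are $c_2,C_2>0$, depending on the solution, such that
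\begin{equation}\label{eq:I}
c_2R^{-n}\le I(R)\le C_2R^{-1}\qquad(R\ge1).
\end{equation}
In particular $\Phi(R)\le I(R)\to0$.

We claim that $R^n\Phi(R)\to0$. If not, $R^n\Phi\ge\eps>0$ along a sequence $R\to\infty$. Then
\[
(R\Phi^{1/p})^{p^*}=\Phi\,(R^n\Phi)^{p/(n-p)}\ge c_\eps\Phi ,
\]
and similarly for $q$. For large $R$ in the sequence, \eqref{eq:Phi2} and \eqref{eq:growth} give
\[
\Phi\ge F\big(i(c_\eps\Phi)^{1/p^*},j(c_\eps\Phi)^{1/q^*}\big)\ge(c_\eps\Phi)^\kappa F(i,j).
\]
This is impossible, because $\kappa<1$ and $0<\Phi\to0$. The claim, \eqref{eq:I} and Corollary~\ref{cor:noconc} yield
\begin{equation}\label{eq:small}
\fint_{B_R}F(u,v)=o\big(I(16R)\big)\qquad(R\to\infty).
\end{equation}

Let $w\ge0$ be the $p$-harmonic function in $B_R$ that equals $u$ on $\partial B_R$, and put
\[
H=\big(|\nabla u|^{p-2}\nabla u-|\nabla w|^{p-2}\nabla w\big)\cdot(\nabla u-\nabla w)\ge0 .
\]
Then $\int_{B_R}H=\int_{B_R}f\,(u-w)\le p^*\int_{B_R}F(u,v)$. Where $|\nabla u|\ge2|\nabla w|$ we have $H\ge c|\nabla u|^p$, so $|\nabla u|^p\le C(|\nabla w|^p+H)$ everywhere. By the interior gradient estimate \cite{DB} and the minimality of $w$,
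\[
\sup_{B_{R/2}}|\nabla w|^p\le C\fint_{B_R}|\nabla w|^p\le C\fint_{B_R}|\nabla u|^p .
\]
We argue in the same way for $v$. For $0<\vartheta\le1/2$ we obtain
\[
I(\vartheta R)\le C_3I(16R)+C\vartheta^{-n}\fint_{B_R}F(u,v),
\]
where $C_3$ does not depend on $\vartheta$. Fix $\vartheta$ so that $L=16/\vartheta>2C_3$. By \eqref{eq:small}, there is $R_1\ge1$ with $I(R)\le2C_3I(LR)$ for $R\ge R_1$. By \eqref{eq:I},
\[
0<I(R_1)\le(2C_3)^kI(L^kR_1)\le C_2(2C_3/L)^k\to0\qquad(k\to\infty),
\]
a contradiction.
\end{proof}

We now turn to the general power system
\begin{equation}\label{eq:power}
-\Delta_pu=u^{\alpha_1}v^{\beta_1},\qquad-\Delta_qv=u^{\alpha_2}v^{\beta_2},
\end{equation}
with $\beta_1,\alpha_2>0$ and $\alpha_1,\beta_2\in\R$. We put
\[
V_1=\frac{-\Delta_pu}{u^{p-1}},\qquad V_2=\frac{-\Delta_qv}{v^{q-1}},\qquad\gamma_p=\frac{n-p}{p-1},\qquad\gamma_q=\frac{n-q}{q-1}.
\]
Case (ii) of the next theorem requires no potential. For $p=q=2$, conditions of this kind are obtained by moving spheres \cite{RZ,BM}. We replace the Kelvin transform by a two-point maximum principle, in the spirit of \cite{IL,AC}.

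\begin{thm}\label{thm:power}
Assume one of the following conditions:

\emph{(i)} $\alpha_1=\alpha_2-1$, $\beta_2=\beta_1-1$ and $\alpha_2/p^*+\beta_1/q^*<1$;

\emph{(ii)} there are $K_1\ge\gamma_p$ and $K_2\ge\gamma_q$ such that
\begin{equation}\label{eq:four}
(\alpha_1-p+1)K_1+\beta_1K_2<4,\qquad\alpha_2K_1+(\beta_2-q+1)K_2<4 .
\end{equation}
Then \eqref{eq:power} has no positive $C^1$ solution in $\R^n$. Every positive $C^1$ solution in an open set $D\ne\R^n$ satisfies
\[
V_1^{1/p}+V_2^{1/q}+\frac{|\nabla u|}u+\frac{|\nabla v|}v\le\frac C{\dist(x,\partial D)},
\]
where $C$ depends only on $n$ and the exponents.
\end{thm}

\begin{proof}
Put $M=V_1^{1/p}+V_2^{1/q}$. A bound on $M$ gives Harnack's inequality \cite{Tr} and $C^{1,\gamma}$ estimates \cite{DB} for each equation separately. It therefore suffices to show that $\sup_{B_\rho}(\rho-|x|)M(x)\le C$ for all positive solutions on closed balls $\overline{B_\rho}$.

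Suppose that this supremum tends to infinity along a sequence of solutions. We rescale as in \cite{PQS}. Let $x_j$ be a maximum point, and consider $u_j(x_j+x/M_j(x_j))/u_j(x_j)$ and the analogous function for $v_j$. The new pairs satisfy $M(0)=1$, and $M\le2$ on balls that exhaust $\R^n$. A subsequence converges in $C^1_{\rm loc}$ to a positive entire solution of
\begin{equation}\label{eq:limit}
-\Delta_pu=c_1u^{\alpha_1}v^{\beta_1},\qquad-\Delta_qv=c_2u^{\alpha_2}v^{\beta_2}.
\end{equation}
Here $c_1,c_2\ge0$ are not both zero, and $V_1$, $V_2$, $\nabla\log u$, $\nabla\log v$ are bounded.

(i) If $c_1,c_2>0$, a substitution of the form \eqref{eq:freeze} gives a gradient system whose potential is a multiple of $u^{\alpha_2}v^{\beta_1}$. If, say, $c_2=0$, then $v$ is positive and $q$-harmonic, hence constant. Then $(u,u)$ solves a gradient system with exponents $(p,p)$, whose potential is a multiple of $u^{\alpha_2}+v^{\alpha_2}$. Both cases contradict Theorem~\ref{thm:liouville}.

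(ii) Since \eqref{eq:four} is strict, we may assume $K_1>\gamma_p$ and $K_2>\gamma_q$. Fix $\sigma>1$ such that both left sides in \eqref{eq:four} are at most $4/\sigma$. Put
\[
\omega(x,y)=\max\Big\{\frac1{K_1}\log\frac{u(x)}{u(y)},\ \frac1{K_2}\log\frac{v(x)}{v(y)}\Big\}.
\]
Then $\omega\le C|x-y|$. Comparison with the fundamental solution gives $u(y)\ge cu(x)|x-y|^{-\gamma_p}$ for $|x-y|\ge1$, and similarly for $v$. So $\omega\le\vartheta\log|x-y|+C$ for $|x-y|\ge1$, with some $\vartheta<1$.

Since $(u,v)$ is not constant, there is a least $\lambda>0$ such that $\omega\le\arsinh(\lambda|x-y|)$ everywhere. After a dilation, $\lambda=\sigma$. Then $\omega-\arsinh|x-y|$ has a positive supremum. Along a maximizing sequence, $|x-y|$ stays in a compact subset of $(0,\infty)$. We translate, divide $u$ and $v$ by their values at the new origin, and pass to the limit. This gives a positive solution of \eqref{eq:limit}, with new constants $c_1,c_2\ge0$, for which $\omega\le\arsinh(\sigma|x-y|)$ and the supremum is attained at a pair $x\ne y$.

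By symmetry, we may assume that $u$ realizes the maximum in $\omega(x,y)$. Write $|x-y|=\sinh z$ and $\Theta=\exp(2z)$. By the concavity of $\arsinh$, $0<\omega(x,y)\le\sigma z$. Since $\beta_1>0$,
\begin{equation}\label{eq:V}
V_1(x)\le\exp\big\{[(\alpha_1-p+1)K_1+\beta_1K_2]\,\omega(x,y)\big\}V_1(y)\le\Theta^2V_1(y).
\end{equation}

Let $\varphi=\log u$, $\psi=K_1\arsinh$ and $\nu=(x-y)/|x-y|$. Derivatives of $\psi$ will be evaluated at $|x-y|$. The pair $(x,y)$ maximizes $\varphi(x)-\varphi(y)-\psi(|x-y|)$, so $\nabla\varphi(x)=\nabla\varphi(y)=\psi'\nu\ne0$. Hence $u$ is of class $C^2$ near $x$ and $y$. At both points its equation reads
\[
\mathcal L\varphi:=\Delta\varphi+(p-2)\varphi_{\nu\nu}=-(p-1)(\psi')^2-(\psi')^{2-p}V_1 .
\]
Taking second derivatives at the maximum in the directions $(\nu,-\Theta\nu)$ and $(\xi,\Theta\xi)$, where $\xi\perp\nu$ is a unit vector, we get
\[
\varphi_{\nu\nu}(x)-\Theta^2\varphi_{\nu\nu}(y)\le(\Theta+1)^2\psi'',\qquad
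\varphi_{\xi\xi}(x)-\Theta^2\varphi_{\xi\xi}(y)\le(\Theta-1)^2\frac{\psi'}{\sinh z}.
\]
Together with \eqref{eq:V}, this gives
\begin{align*}
(p-1)(\Theta^2-1)(\psi')^2&\le\mathcal L\varphi(x)-\Theta^2\mathcal L\varphi(y)\\
&\le(p-1)(\Theta+1)^2\psi''+(n-1)(\Theta-1)^2\frac{\psi'}{\sinh z}.
\end{align*}
Now $(\Theta-1)/(\Theta+1)=\tanh z$, $\psi'=K_1/\cosh z$ and $\psi''=-K_1\tanh z/\cosh^2z$. Dividing by $(\Theta+1)^2K_1\tanh z/\cosh^2z$, we find $(p-1)K_1\le n-p$. This contradicts $K_1>\gamma_p$.
\end{proof}

\begin{rem}
For the system $-\Delta_pu=v^\beta$, $-\Delta_qv=u^\alpha$, the choice $K_1=\gamma_p$, $K_2=\gamma_q$ gives non-existence when
\[
\beta\gamma_q<n+4-p\qquad\text{and}\qquad\alpha\gamma_p<n+4-q .
\]
If both left sides exceed $n$, the system has positive supersolutions: take suitable multiples of $(1+|x|^{p'})^{-k/p'}$ and $(1+|x|^{q'})^{-l/q'}$, with $k$ and $l$ slightly smaller than $\gamma_p$ and $\gamma_q$. So for $p,q<4$ the result cannot be obtained from differential inequalities. Unlike (i), condition (ii) is not optimal in general. For $p=q$ and $\alpha=\beta$ it requires $(\alpha-p+1)(n-p)<4(p-1)$, whereas the Sobolev exponent corresponds to $p^2$ on the right.
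\end{rem}

\subsection{An example}

Let $r,s\ge1$ with $\theta:=r/p+s/q>1$. Let $\Omega$ be a bounded $C^2$ domain, and let $a,b\in C^1(\overline\Omega)$ be positive. Consider
\begin{equation}\label{eq:exa}
\left\{\begin{array}{ll}
-\Delta_pu=a(x)u^{r-1}v^s+\lambda&\text{in }\Omega,\\
-\Delta_qv=b(x)u^rv^{s-1}+\lambda&\text{in }\Omega,\\
u=v=0&\text{on }\partial\Omega .
\end{array}\right.
\end{equation}

\begin{prop}
\emph{(i)} If $r/p^*+s/q^*<1$, then \eqref{eq:exa} has a positive solution for $\lambda=0$, and at least two for all small $\lambda>0$.

\emph{(ii)} If $r/p^*+s/q^*\ge1$, $a=b=1$, $\lambda=0$ and $\Omega$ is a ball, then \eqref{eq:exa} has no positive solution.

\emph{(iii)} Let $r<p^*$ and $s<q^*$. The system $-\Delta_pu=u^{r-1}v^s$, $-\Delta_qv=u^rv^{s-1}$ has a positive solution in $\R^n$ if and only if $r/p^*+s/q^*\ge1$.
\end{prop}

\begin{proof}
(i) Conditions (A1)--(A3) hold with $F=u^rv^s$, the coefficients $a/r$ and $b/s$, and $h_1=h_2=\lambda$. Take $\rho_1=t^{1/p}$ and $\rho_2=t^{1/q}$. On the corresponding rectangle, $f\le Ct^{\theta-1}\rho_1^{p-1}+\lambda$ and $g\le Ct^{\theta-1}\rho_2^{q-1}+\lambda$. So \eqref{eq:rect} holds if we first take $t$ small and then $\lambda$ small, and Theorem~\ref{thm:exist} applies. If $\lambda>0$, both solutions are positive. If $\lambda=0$, the vanishing of one component forces the vanishing of the other, so the second solution is positive.

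(ii) Centre the ball at the origin, and apply \eqref{eq:PS} to $u$ with $Y=rx$ and to $v$ with $Y=sx$. Since $\int|\nabla u|^p=\int|\nabla v|^q=\int u^rv^s$, we get
\[
\int_{\partial\Omega}\Big(\frac r{p'}|\nabla u|^p+\frac s{q'}|\nabla v|^q\Big)x\cdot\nu=n\Big(1-\frac r{p^*}-\frac s{q^*}\Big)\int_\Omega u^rv^s\le0 .
\]
For a positive solution, the left side is positive by Hopf's lemma.

(iii) Non-existence below the critical line is Theorem~\ref{thm:liouville}. On and above the line there is a positive radial solution by \cite[Theorem~1.6]{BG}.
\end{proof}

\end{document}
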